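\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{Question}[thm]{Question}

\newcommand{\md}{\underline{d}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}

\title{On the existence of linear series on stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Brill--Noether existence theorem for stable curves with arbitrary dual graph, in every rank and for a fixed multidegree. A general such curve admits an unobstructed map to $\PP^r$ that is nondegenerate on each irreducible component if and only if every connected subcurve has non-negative Brill--Noether number. If the dual graph contains $r+3$ edge-disjoint spanning trees, it follows that such maps exist in the whole classical range $\rho\geq 0$, and the number $r+3$ is optimal. For $r\leq 2$, the criterion holds without the word `unobstructed', and the space of maps has the expected dimension.
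\end{abstract}

\maketitle

\section{Introduction}

A smooth curve $X$ of genus $g$ carries a linear series of degree $d$ and rank $r$ as soon as
\[
\rho=(r+1)d-rg-r(r+1)\geq 0,
\]
by the theorem of Kempf and Kleiman--Laksov. For general $X$ the converse holds by Griffiths--Harris, and by Gieseker every nondegenerate map $f\colon X\to\PP^r$ is \emph{unobstructed}, meaning that $H^1(X,f^*T_{\PP^r})=0$. See \cite[Chapter V]{ACGH}.

This paper concerns the existence problem when $X$ is a reducible \emph{stable} curve. Specializing from smooth curves gives little here. The limit of a line bundle may fail to be locally free, its multidegree cannot be prescribed, and its sections may vanish on entire components. We ask instead for a line bundle of a given multidegree $\md$, generated by $r+1$ sections that remain independent on each irreducible component. Equivalently, we ask for a map $X\to\PP^r$ of multidegree $\md$ that sends no component into a hyperplane. We call such a map \emph{totally nondegenerate}.

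For at most one section, questions of this kind are answered by inequalities on the subcurves $Y\subset X$. Write $d_Y$ for the total degree of $\md$ on $Y$. In total degree $g-1$, Beauville \cite[Lemma 2.1]{Beauville} showed that a line bundle without sections exists exactly when $d_Y\geq g(Y)-1$ for all $Y$. In total degree $g$, Christ \cite{Christ} showed that a line bundle with a single section, vanishing on no component, exists exactly when $d_Y\geq g(Y)$ for all $Y$. These two results are our starting point.

In higher rank, the results we are aware of impose restrictions on the dual graph. For two rational components, the dimension of the space of linear series was determined by Caporaso \cite{Binary} for $r\leq2$, and by He \cite{He} in general. Osserman \cite{Osserman} counts dimensions of limit linear series when the dual graph is a tree with multiple edges. Existence results come from the gluing constructions of Sernesi \cite{Sernesi} and Larson \cite{Larson1,Larson2}, which treat unions of two curves, typically along general points of $\PP^r$ or of a hyperplane. For an arbitrary dual graph, the nodes cannot be sent to general points and the components cannot be attached one by one; see Example~\ref{ex:complete}.

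\subsection{Results}
Fix $r\geq1$. For a connected subcurve $Y\subset X$, set
\[
\rho(Y)\coloneqq(r+1)d_Y-r\,g(Y)-r(r+1).
\]
Our main result says that these numbers give the only obstruction, for every dual graph.

\begin{thm}\label{thm:main1}
Let $X$ be general among the stable curves with its dual graph, and let $\md$ be a multidegree. Then $X$ admits an unobstructed, totally nondegenerate map to $\PP^r$ of multidegree $\md$ if and only if $\rho(Y)\geq0$ for every connected subcurve $Y\subset X$.
\end{thm}

See Theorem~\ref{thm:existence}. Necessity is a short dimension count, and the content of the theorem is the construction of the map. It does not use the Brill--Noether theorems for smooth curves.

Being unobstructed is equivalent to injectivity of the Petri map. It implies that the map extends to every one-parameter smoothing of $X$, without base change or blow-up; see Corollary~\ref{cor:extension}. Extensions of this kind are discussed by Christ and Ma \cite{ChristMa}, who also show that they can fail to exist on special curves.

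If only the total degree is fixed, the criterion becomes a connectivity condition on the dual graph $\GG_X$.

\begin{thm}\label{thm:main2}
Let $X$ be general among the stable curves with its dual graph.
\begin{enumerate}
\item If $\GG_X$ has $r+3$ edge-disjoint spanning trees, then $X$ admits an unobstructed, totally nondegenerate map to $\PP^r$ in every total degree with $\rho\geq0$.
\item If $X$ admits such a map in a total degree with $\rho<r$, then $\GG_X$ has $r+2$ edge-disjoint spanning trees.
\end{enumerate}
\end{thm}

See Corollary~\ref{cor:trees}. The first part applies to every $(2r+6)$-edge-connected graph. Neither number of trees can be improved, by Example~\ref{ex:sharp}.

For pencils and nets we also control obstructed maps, and obtain both halves of a Brill--Noether theorem.

\begin{thm}\label{thm:main3}
Let $r\leq2$, and let $X$ and $\md$ be as in Theorem~\ref{thm:main1}. Then $X$ admits a totally nondegenerate map to $\PP^r$ of multidegree $\md$ if and only if $\rho(Y)\geq0$ for every connected subcurve $Y$. In this case the space of such maps modulo $\mathrm{PGL}_{r+1}$ has pure dimension $\rho(X)$.
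\end{thm}

See Theorem~\ref{thm:low rank}. We do not prove this dimension statement for $r\geq3$, and leave it as Question~\ref{q:dimension}. Linear series that are degenerate on some component are not treated here. Their loci can have excess dimension already in rank $0$, by \cite{Christ}.

To prove Theorem~\ref{thm:main1}, we reduce to rational components and let all of them cover one and the same rational normal curve. The tangent and normal bundles of this curve split, so that both relevant deformation problems become matroid problems. This accounts for the degree of each component only up to a remainder modulo $r$. The remainder is supplied by smoothing secant lines, some of which carry a node. The key step is to choose these nodes so that both deformation problems can be solved at once, which is done in Proposition~\ref{prop:edges}.

Attaching secant lines and rational normal curves is a familiar technique \cite{Sernesi,Larson1}. The use of matroid unions is modelled on the rigidity theory of Tay and Whiteley \cite{Whiteley}. The extreme point argument in Proposition~\ref{prop:edges} is of a type used for bounded degree spanning trees \cite{Goemans}.

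\subsection{Structure of the paper}
Section~\ref{sec:notation} contains our conventions and the results from matroid theory that we use. Section~\ref{sec:basic} introduces the numerical condition and shows its necessity. In Section~\ref{sec:comb} we prove the combinatorial statements, and in Section~\ref{sec:existence} we construct the maps. Section~\ref{sec:low} deals with $r\leq 2$ and closes with examples.

\section{Notations and Conventions}\label{sec:notation}

The ground field $k$ is algebraically closed of characteristic $0$, and $r\geq1$ is fixed. Curves are projective, reduced and nodal. The dual graph $\GG_X$ has a vertex $v$ for each irreducible component $X_v$, weighted by its geometric genus $g_v$, and an edge for each node. Loops and multiple edges are allowed. The arithmetic genus of a subcurve $Y$ is $g(Y)$. A multidegree is a tuple of integers $\md=(d_v)$, and the multidegree of $f\colon X\to\PP^r$ is that of $f^*\cO(1)$.

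For a weighted graph $\GG$ with vertex set $V$ and edge set $E$, let $\fM_\GG$ be the product over $v\in V$ of the stacks of smooth curves of genus $g_v$, marked by the half-edges at $v$. It parametrizes curves with dual graph $\GG$, and is smooth and irreducible of dimension
\[
\mu(\GG)=\sum_v(3g_v-3)+2|E|.
\]
Here $\GG$ need not be stable or connected. A \emph{general} curve with dual graph $\GG$ is one in a suitable dense open substack.

For $S\subset V$, we denote by $E(S)$ the set of edges with all ends in $S$, and by $e_\GG(S)$ its cardinality. If $c$ is a function on a finite set, $c(S)$ is the sum of its values on a subset $S$. The rank $\rk F$ of $F\subset E$ is the maximal number of edges of a forest in $F$. This function is submodular, and $\rk E(S)\leq|S|-1$ for non-empty $S$.

We use the following three theorems; see \cite[Chapters 41, 44 and 51]{Schrijver}.
\begin{enumerate}
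\item \emph{Rado's theorem, in its deficiency form.} Let $Y_1,\dots,Y_N$ be non-empty subsets of a finite dimensional vector space. The largest dimension of the span of vectors $y_1\in Y_1,\dots,y_N\in Y_N$ is
\[
\min_{U\subset\{1,\dots,N\}}\Big(N-|U|+\dim\big\langle\textstyle\bigcup_{i\in U}Y_i\big\rangle\Big).
\]
If each $Y_i$ is the image of an irreducible variety, a general choice attains this dimension by semicontinuity.
\item \emph{Sums of polymatroids.} For a non-decreasing submodular function $\psi$ on the subsets of $E$ with $\psi(\emptyset)=0$, let $P(\psi)$ be the set of $y\in\mathbb R_{\geq0}^E$ with $y(F)\leq\psi(F)$ for all $F$. Then $P(\psi+\psi')=P(\psi)+P(\psi')$.
\item \emph{The theorem of Tutte and Nash-Williams.} A graph has $m$ edge-disjoint spanning trees if and only if each partition of its vertices into $p$ non-empty parts is crossed by at least $m(p-1)$ edges.
\end{enumerate}

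\section{Multidegrees and unobstructed maps}\label{sec:basic}

We first rewrite the condition of Theorem~\ref{thm:main1} as a bound on numbers of edges, and then show that it is necessary.

\subsection{The numerical condition}

\begin{defn}
A multidegree $\md$ on a connected curve $X$ is \emph{$r$-effective} if $\rho(Y)\geq0$ for every connected subcurve $Y\subset X$.
\end{defn}

For $r=0$ this would be the usual notion of an effective multidegree. The condition depends only on the dual graph. It does not change if we replace each weight $g_v$ by $g_v$ loops at $v$.

\begin{lma}\label{lma:count}
Suppose all weights of $\GG$ are zero, and set $c_v=(r+1)(d_v-r)/r$. Then $\md$ is $r$-effective if and only if
\begin{equation}\label{eq:count}
e_\GG(S)\leq(r+2)(|S|-1)+c(S)\quad\text{for all non-empty } S\subset V.
\end{equation}
In this case $c_v\geq0$, and so $d_v\geq r$, for all $v$.
\end{lma}

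\begin{proof}
If $S$ corresponds to a connected subcurve $Y$, then $g(Y)=e_\GG(S)-|S|+1$. Hence
\begin{equation}\label{eq:rho}
\rho(Y)=r\big((r+2)(|S|-1)+c(S)-e_\GG(S)\big).
\end{equation}
For other $S$, add the inequalities for the connected components. The last claim is the case $S=\{v\}$.
\end{proof}

\subsection{Unobstructed maps}
Let $f\colon X\to\PP^r$ be given by a subspace $W\subset H^0(X,L)$ of dimension $r+1$. By the Euler sequence and Serre duality, $H^1(X,f^*T_{\PP^r})$ is dual to the kernel of the Petri map
\[
W\otimes H^0(X,\omega_X\otimes L^{-1})\to H^0(X,\omega_X).
\]
For connected $X$, the scheme of maps from $X$ has dimension at least
\begin{equation}\label{eq:chi}
\chi(f^*T_{\PP^r})=\rho(X)+r(r+2)
\end{equation}
at $f$. If $f$ is unobstructed, then in any family of curves containing $X$, the relative scheme of maps is smooth of this dimension over the base at $f$ \cite[Section II.1]{Kollar}.

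Being unobstructed is an open condition in families. So is total nondegeneracy, since it says that the preimage of every hyperplane is finite.

\begin{lma}\label{lma:necessary}
Suppose a connected curve $X$ has an unobstructed, totally nondegenerate map $f$ of multidegree $\md$. Then $\md$ is $r$-effective, and the general curve with dual graph $\GG_X$ also has such a map.
\end{lma}

\begin{proof}
Let $Y$ be a connected subcurve. Since $f^*T_{\PP^r}|_Y$ is a quotient of $f^*T_{\PP^r}$, its $H^1$ vanishes. An irreducible curve on which a non-zero vector field of $\PP^r$ vanishes lies in a proper linear subspace. Therefore $H^0(\PP^r,T_{\PP^r})$, which has dimension $r(r+2)$, injects into $H^0(Y,f^*T_{\PP^r}|_Y)$. Now \eqref{eq:chi} for $Y$ gives $\rho(Y)\geq0$. The second claim follows from the smoothness and openness just recalled, as $\fM_{\GG_X}$ is irreducible.
\end{proof}

\section{Combinatorics of $r$-effective multidegrees}\label{sec:comb}

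In Subsection~\ref{subsec:edges} we select the nodes that will lie on secant lines. In Subsection~\ref{subsec:trees} we determine when $r$-effective multidegrees of small total degree exist.

\subsection{Removing edges}\label{subsec:edges}
We think of $c_v$ as a capacity, from which $v$ may spend one unit to remove an adjacent edge. Since $c_v$ is not an integer, we cannot expect to use up all capacities in this way. The next proposition bounds what is left over by one additional forest.

\begin{prop}\label{prop:edges}
Let $m\geq1$ be an integer, let $\GG$ be a graph, and let $c\colon V\to\mathbb R_{\geq0}$ satisfy $e_\GG(S)\leq m(|S|-1)+c(S)$ for all non-empty $S$. Then there are disjoint sets $A_v$ of edges adjacent to $v$, such that $\GG'=\GG\setminus\bigcup_vA_v$ satisfies, for all non-empty $S$,
\begin{align}
e_{\GG'}(S)&\leq m(|S|-1)+\sum_{v\in S}(c_v-|A_v|),\label{eq:a}\\
e_{\GG'}(S)&\leq(m+1)(|S|-1).\label{eq:b}
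\end{align}
\end{prop}

\begin{proof}
Let $\psi_v(F)$ be $c_v$ if $F$ contains an edge adjacent to $v$, and $0$ otherwise. Applying the assumption to the connected components of $F$ gives $|F|\leq m\rk F+\sum_v\psi_v(F)$. By the theorem on sums of polymatroids, the constant function $1$ on $E$ can thus be written as
\[
1=y+\sum_vz_v,\qquad y\in P(m\rk),\quad z_v\in P(\psi_v).
\]
The condition on $z_v$ says that it is non-negative, supported on the edges adjacent to $v$, and satisfies $z_v(E)\leq c_v$. These decompositions form a polytope, and we choose an extreme point of it. Set $A_v=\{e\mid z_v(e)=1\}$. Summing the decomposition over the edges of $\GG'$ in $E(S)$ gives \eqref{eq:a}.

Call $F\subset E$ \emph{tight} if $y(F)=m\rk F$. By submodularity, tight sets are closed under union and intersection. Take a maximal chain $\emptyset=F_0\subset\dots\subset F_{N-1}$ of tight sets, put $F_N=E$, and call $D_i=F_i\setminus F_{i-1}$ a \emph{layer}. Every tight set $F$ is a union of layers. Indeed, $F\cup F_{N-1}$ and $(F\cap F_i)\cup F_{i-1}$ for $i<N$ are tight, so they belong to the chain.

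Call an edge $e$ \emph{fractional} if at least two of the variables $y(e),z_v(e)$ are positive. We define an auxiliary graph whose vertices are the elements of $V$ and the layers. Attach the variable $z_v(e)$ to $v$, and $y(e)$ to the layer containing $e$. For each fractional edge choose two positive variables, one of which is $y(e)$ if $y(e)>0$. Join the two vertices to which they are attached.

We claim that the auxiliary graph is a forest. Otherwise, orient one of its cycles. For each edge of the cycle, add $\varepsilon$ to the variable at its head and subtract $\varepsilon$ from the variable at its tail. This preserves the equation $1=y+\sum z_v$, all sums $z_v(E)$ and all sums $y(D_i)$. In particular it preserves $y(F)$ for every tight $F$. We thus stay in the polytope for all small $\varepsilon$ of either sign, which is impossible at an extreme point.

Now fix $S$ and set $r_i=\rk(F_i\cap E(S))-\rk(F_{i-1}\cap E(S))$, so that $\sum r_i\leq|S|-1$. Since $F_{i-1}$ is tight, submodularity gives
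\[
y(D_i\cap E(S))\leq m\rk\big(F_{i-1}\cup(F_i\cap E(S))\big)-m\rk F_{i-1}\leq mr_i.
\]
So $D_i\cap E(S)$ contains at most $mr_i$ edges with $y(e)=1$. It contains at most $mr_i-1$ of them if it also contains an edge with $0<y(e)<1$. Let $q$ be the number of layers of the latter kind. Then $E(S)$ contains at most $m(|S|-1)-q$ edges with $y(e)=1$.

The fractional edges in $E(S)$ give a subforest of the auxiliary graph, whose vertices lie among $S$ and these $q$ layers. Hence there are at most $|S|+q-1$ of them. Every edge of $\GG'$ is fractional or has $y(e)=1$, so adding the two bounds proves \eqref{eq:b}.
\end{proof}

We will use the proposition in the following form.

\begin{cor}\label{cor:edges}
Let $\md$ be $r$-effective on a graph $\GG$ with all weights zero. Write $d_v=rn_v+\kappa_v$ with $n_v\geq1$ and $0\leq\kappa_v<r$. Then there are disjoint sets $B_v$ of at most $\kappa_v$ edges adjacent to $v$, such that $\HH=\GG\setminus\bigcup_vB_v$ satisfies, for all non-empty $S$,
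\begin{align}
e_\HH(S)+r+2&\leq\sum_{v\in S}\big((r+1)n_v+1+\kappa_v-|B_v|\big)+\frac{\kappa(S)}r,\label{eq:T}\\
e_\HH(S)+r+3&\leq\sum_{v\in S}\big((r+2)n_v+1\big).\label{eq:N}
\end{align}
In particular, $\HH$ has no loop at a vertex with $n_v=1$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:edges} to \eqref{eq:count}, where $m=r+2$ and
\[
c_v=(r+1)(n_v-1)+\kappa_v+\kappa_v/r.
\]
By \eqref{eq:a} for $S=\{v\}$ we have $|A_v|\leq\lfloor c_v\rfloor=(r+1)(n_v-1)+\kappa_v$. Choose $B_v\subset A_v$ with $\min\{|A_v|,\kappa_v\}$ elements. Then $|A_v\setminus B_v|\leq(r+1)(n_v-1)$ and
\[
e_\HH(S)\leq e_{\GG'}(S)+\sum_{v\in S}|A_v\setminus B_v|.
\]
Inserting \eqref{eq:a} gives \eqref{eq:T}, and inserting \eqref{eq:b} gives \eqref{eq:N}.
\end{proof}

\subsection{Spanning trees}\label{subsec:trees}

\begin{prop}\label{prop:trees}
Let $\GG$ be a connected weighted graph of genus $g$, let $d$ be an integer, and set $\rho=(r+1)d-rg-r(r+1)$.
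\begin{enumerate}
\item If $\GG$ has $r+3$ edge-disjoint spanning trees and $\rho\geq0$, then there is an $r$-effective multidegree of total degree $d$.
\item If there is such a multidegree and $\rho<r$, then $\GG$ has $r+2$ edge-disjoint spanning trees.
\end{enumerate}
\end{prop}

\begin{proof}
We replace the weights by loops. For (1), let $T_0,\dots,T_{r+2}$ be the trees and fix a root $v_0$. Each edge outside $T_1\cup\dots\cup T_{r+2}$ distributes $r$ tokens among its ends, and $\ell_v$ denotes the number of tokens received by $v$. For edges not in $T_0$ we do this arbitrarily. We then treat the edges of $T_0$, from the leaves towards the root. Each may give any number between $0$ and $r$ to its end further from the root. So we can arrange that $r+1$ divides $\ell_v$ for all $v\neq v_0$.

Set $d_v=r+\ell_v/(r+1)$ for $v\neq v_0$, and choose $d_{v_0}$ so that the total degree is $d$. Then $rc_v=\ell_v$ for $v\neq v_0$. Since $\ell(V)=r\big(|E|-(r+2)(|V|-1)\big)$, equation \eqref{eq:rho} gives $rc_{v_0}=\ell_{v_0}+\rho$. Thus $E(S)$ contains at most $(r+2)(|S|-1)$ edges of $T_1\cup\dots\cup T_{r+2}$, and at most $\ell(S)/r\leq c(S)$ other edges. This is \eqref{eq:count}.

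For (2), take a partition of $V$ into $p$ parts. By \eqref{eq:rho} for $V$ and \eqref{eq:count} for the parts, it is crossed by at least $(r+2)(p-1)-\rho/r$ edges. As $\rho<r$, there are at least $(r+2)(p-1)$ of them, and the theorem of Tutte and Nash-Williams applies.
\end{proof}

\section{Existence of unobstructed maps}\label{sec:existence}

In this section we construct the maps of Theorem~\ref{thm:main1}. Until Subsection~\ref{subsec:main}, $\GG$ is a connected graph with all weights zero, $\md$ is $r$-effective, and $n_v,\kappa_v,B_v,\HH$ are as in Corollary~\ref{cor:edges}. We orient the edges so that those in $B_v$ start at $v$.

For each $v$ choose a set $I_v\supset B_v$ with $\kappa_v$ elements. Write $I=\bigsqcup I_v$ and $B=\bigsqcup B_v$. Take a copy $\PP^1_v$ of the projective line with coordinate $z$, and set
\[
\varphi_v(z)=z^{n_v}+\gamma_v.
\]
For $i\in I_v$ choose a point $x_i\in k\subset\PP^1_v$, and set $a_i=\varphi_v(x_i)$. We make these choices so that all the numbers $\gamma_v$ and $a_i$ are distinct.

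\subsection{Gluing covers of a line}
To an edge $e$ of $\HH$ from $v$ to $w$ we associate a curve $C_e\subset\mathbb A^2$. If $v\neq w$, it is given by $\varphi_v(p)=\varphi_w(q)$. It is irreducible by Eisenstein's criterion, since $q^{n_w}+\gamma_w-\gamma_v$ has simple roots. If $v=w$, then $n_v\geq2$, and $C_e$ is the line $q=\zeta p$ for a primitive $n_v$-th root of unity $\zeta$.

Choose general points $(p_e,q_e)\in C_e$, and write $s_e=\varphi_v(p_e)=\varphi_w(q_e)$. On each $\PP^1_v$ the points so obtained are distinct from each other, from $0$ and from the $x_i$.

Let $j\geq0$, and let $D=(D_v)$ be a collection of effective divisors, with $D_v$ supported on the points $x_i$, $i\in I_v$. We view
\[
R_v(j,D)=H^0\big(\PP^1_v,\cO(jn_v\cdot\infty+D_v)\big)
\]
as a space of rational functions, and define
\[
\delta_{j,D}\colon\bigoplus_vR_v(j,D)\to k^{E(\HH)},\qquad(h_v)\mapsto\big(h_v(p_e)-h_w(q_e)\big)_e.
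\]
Only finitely many pairs $(j,D)$ will occur, and the points $(p_e,q_e)$ are taken general for all of them.

\begin{lma}\label{lma:rank}
There is a possibly empty collection $\mathcal S$ of disjoint non-empty subsets of $V$ with
\[
\dim\coker\delta_{j,D}\leq\sum_{S\in\mathcal S}\Big(e_\HH(S)+j+1-\sum_{v\in S}(jn_v+1+\deg D_v)\Big).
\]
\end{lma}

\begin{proof}
Let $Y_e$ be the set of functionals $h_v(p)-h_w(q)$, where $(p,q)\in C_e$ avoids the points $x_i$. By Rado's theorem, there is a set $F$ of edges with
\[
\dim\coker\delta_{j,D}=|F|-\dim\big\langle\textstyle\bigcup_{e\in F}Y_e\big\rangle.
\]
The right hand side is additive over the connected components of $F$, and we let $\mathcal S$ consist of their vertex sets. So suppose that $F$ is non-empty and connected, with vertex set $S$. It suffices to show that the tuples $(h_v)_{v\in S}$ annihilated by all $Y_e$, $e\in F$, form a space of dimension at most $j+1$.

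If $e$ is not a loop, then $h_v(p)=h_w(q)$ in the function field $k(p,q)$ of $C_e$. We have $[k(p,q):k(q)]=n_v=[k(p):k(\varphi_v(p))]$, and therefore $k(p)\cap k(q)=k(\varphi_v(p))$. If $e$ is a loop, then $h_v(z)=h_v(\zeta z)$, and again $h_v\in k(\varphi_v)$. As $F$ is connected, there is a single rational function $h$ with $h_v=h\circ\varphi_v$ for all $v\in S$.

Suppose $h$ has a pole at $a\in k$. Then every point of $\varphi_v^{-1}(a)$, for every $v\in S$, is one of the $x_i$. In particular $a\neq\gamma_v$, so there are $\sum_{v\in S}n_v$ such points. This sum is at least $2$, because $F$ is non-empty. This contradicts the distinctness of the $a_i$. Hence $h$ is a polynomial, of degree at most $j$.
\end{proof}

\subsection{The rational normal curve}
Let $\nu(s)=(1,s,\dots,s^r)\in k^{r+1}$. Set $\Lambda_1(s)=\langle\nu(s)\rangle$ and $\Lambda_2(s)=\langle\nu(s),\nu'(s)\rangle$, and consider
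\[
\theta_1(b,s)=\frac{\nu(b)-\nu(s)}{b-s},\qquad\theta_2(b,s)=\frac{\nu(b)-\nu(s)-(b-s)\nu'(s)}{(b-s)^2}.
\]
For $l=1,2$, the entries of $\theta_l$ are polynomials of degree at most $r-l$. Write
\[
\theta_l(b,s)=\sum_{m=0}^{r-l}b^m\theta_{l,m}(s).
\]
The vectors $\nu(b)$ span $k^{r+1}$. So for each $s\in k$, the $r+1-l$ vectors $\theta_{l,m}(s)$ form a basis of $k^{r+1}/\Lambda_l(s)$. This is an explicit form of the classical splittings of the restricted tangent bundle and the normal bundle of $\nu$. We use these bases to identify the target of the map
\[
\Delta_{l,D}\colon\bigoplus_vR_v(r,D)^{r+1}\to\bigoplus_{e\in E(\HH)}k^{r+1}/\Lambda_l(s_e),\qquad(\sigma_v)\mapsto\big(\sigma_v(p_e)-\sigma_w(q_e)\big)_e
\]
with $k^{E(\HH)}\otimes k^{r+1-l}$.

\begin{lma}\label{lma:split}
The image of $\Delta_{l,D}$ contains $\operatorname{Im}(\delta_{r+l,D})\otimes k^{r+1-l}$.
\end{lma}

\begin{proof}
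Let $h\in R_v(r+l,D)$ and $b\in k$. Divide the polynomial part of $h$ by $(b-\varphi_v)^l$. This gives $h=(b-\varphi_v)^lh_1+h_0$, with $h_1$ a polynomial of degree at most $rn_v$ and $h_0\in R_v(l,D)$. Then
\[
h\,\theta_l(b,\varphi_v)\equiv h_1\nu(b)+h_0\,\theta_l(b,\varphi_v)\pmod{\Lambda_l(\varphi_v)},
\]
and the right hand side lies in $R_v(r,D)^{r+1}$. So the image contains $\delta_{r+l,D}(h)\otimes(1,b,\dots,b^{r-l})$. Varying $v$, $h$ and $b$ proves the claim.
\end{proof}

Let $D^0_v=\sum_{i\in I_v\setminus B_v}x_i$. For $i\in I_v$, define a function on $\PP^1_v$ by
\[
h_i=(z-x_i)^{-1}\ \text{ if } i\in B,\qquad h_i=(z-x_i)^{-2}\ \text{ if } i\notin B.
\]
Choose general numbers $b_i\in k$ and set $u_i=\nu(b_i)-\nu(a_i)$. We evaluate $\delta$ and $\Delta$ on $h_i$ and $h_iu_i$ by the same formulas as above.

\begin{prop}\label{prop:linear}
With these choices:
\begin{enumerate}
\item The map $\Delta_{2,0}$ is surjective.
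\item The cokernel of $\Delta_{1,D^0}$ is spanned by the images of the $h_iu_i$, $i\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lma:rank} and \eqref{eq:N}, the map $\delta_{r+2,0}$ is surjective. So (1) follows from Lemma~\ref{lma:split}.

For (2), let $K=\coker\delta_{r+1,D^0}$, and let $\alpha_i\in K$ be the class of $h_i$. By Lemma~\ref{lma:split}, the cokernel of $\Delta_{1,D^0}$ is a quotient of $K\otimes k^r$. We have $u_i=(b_i-a_i)\theta_1(b_i,a_i)$, and
\[
h_i\cdot\big(\theta_1(b_i,\varphi_v)-\theta_1(b_i,a_i)\big)\in R_v(r,D^0)^{r+1},
\]
since the second factor vanishes at $x_i$. Up to a non-zero scalar, the image of $h_iu_i$ is therefore that of $\alpha_i\otimes(1,b_i,\dots,b_i^{r-1})$. By Rado's theorem, these tensors span $K\otimes k^r$ for general $b_i$, provided that
\begin{equation}\label{eq:rado}
r\cdot\dim\big(K/\langle\alpha_i\mid i\in U\rangle\big)\leq|I\setminus U|\quad\text{for all }U\subset I.
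\end{equation}
The quotient in \eqref{eq:rado} is the cokernel of $\delta_{r+1,D}$ for $D=D^0+\sum_{i\in U}x_i$. Write $I_S=\bigcup_{v\in S}I_v$. By Lemma~\ref{lma:rank} and \eqref{eq:T}, the dimension of this cokernel is at most
\[
\sum_{S\in\mathcal S}\Big(\frac{|I_S|}r-|U\cap I_S|\Big)\leq\sum_{S\in\mathcal S}\frac{|I_S\setminus U|}r\leq\frac{|I\setminus U|}r.\qedhere
\]
\end{proof}

\subsection{Smoothing the secant lines}
The maps $\nu\circ\varphi_v$ have degree $rn_v$ and are glued along the edges of $\HH$. We now deform them so as to gain both the missing degree and the missing edges. The first part of Proposition~\ref{prop:linear} produces the deformation, and the second part shows that the result is unobstructed.

\begin{prop}\label{prop:rational}
Some curve with dual graph $\GG$ has an unobstructed, totally nondegenerate map to $\PP^r$ of multidegree $\md$.
\end{prop}

\begin{proof}
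Let $O=k[[t]]$, and let $\Omega$ be an algebraic closure of $k((t))$ with its $t$-adic absolute value. It suffices to find the curve and the map over $\Omega$. They are then defined over a finitely generated $k$-algebra, and we specialize to a general closed point.

\emph{The equations.} Set $\xi_i=x_i-t$ for $i\in B$, and $\xi_i=x_i$ otherwise. We look for maps of the form
\[
F_v(z)=P_v(z)+\sum_{i\in I_v}\frac{t\,U_i}{z-\xi_i},
\]
where $P_v$ is a vector of $r+1$ polynomials of degree at most $rn_v$. For $i\notin B$ we fix $U_i=u_i$. For an edge $i\in B$ from $v$ to $w$, we fix $p_i=x_i$, a point $q_i\in k$ with $\varphi_w(q_i)=b_i$, and $\lambda_i=1$. Since the $b_i$ are general, the $q_i$ differ from each other and from all points chosen earlier. We impose
\begin{equation}\label{eq:glue}
F_v(p_e)=\lambda_eF_w(q_e)\quad\text{for every edge $e$ of $\GG$ from $v$ to $w$.}
\end{equation}
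The unknowns are the $P_v$, the vectors $U_i$ for $i\in B$, and the scalars $p_e,\lambda_e$ for $e\in E(\HH)$.

For $i\in B$, the $i$-th summand of $F_v(p_i)$ is equal to $U_i$. All other denominators in \eqref{eq:glue} are non-zero at $t=0$ and the chosen points. So at $t=0$ the equations read
\[
P_v(p_e)=\lambda_eP_w(q_e)\quad(e\in E(\HH)),\qquad P_v(x_i)+U_i=P_w(q_i)\quad(i\in B).
\]
They are solved by $P_v=\nu\circ\varphi_v$, $U_i=u_i$, $\lambda_e=1$ and the chosen $p_e$.

The Jacobian matrix at this solution is surjective. Indeed, the first group of equations does not involve the $U_i$. Its derivatives with respect to $\lambda_e$ and $p_e$ span $\Lambda_2(s_e)$, as $\varphi_v'(p_e)\neq0$. Modulo these, its derivative with respect to the $P_v$ is $\Delta_{2,0}$, which is surjective by Proposition~\ref{prop:linear}(1). The derivative of the second group with respect to the $U_i$ is the identity. By Hensel's lemma the solution lifts to $O$, and we keep the same letters for the lift.

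\emph{The map.} Let $L_v=\cO(rn_v\cdot\infty+\sum_{i\in I_v}\xi_i)$, a line bundle of degree $d_v$ on $\PP^1_\Omega$. The entries of $F_v$ are sections of $L_v$. They are linearly independent, since as rational functions they reduce to $1,\varphi_v,\dots,\varphi_v^r$ modulo $t$.

We check that they have no common zero. At $\xi_i$ this holds because $U_i\neq0$. At $\infty$, and at points with $|z|>1$, the leading term of the last entry of $P_v$ dominates. Let $z$ be any other point, with reduction $\bar z\in k$. If $\bar z$ is none of the $x_i$, then $F_v(z)$ reduces to $\nu(\varphi_v(\bar z))\neq0$. If $\bar z=x_i$, then $F_v(z)$ is the sum of a vector reducing to $\nu(a_i)$ and a multiple of $U_i$. This is non-zero, since $\nu(a_i)$ and $u_i$ are independent.

The points $p_e,q_e$ on each component are distinct, as they are so modulo $t$. Gluing $p_e$ to $q_e$ therefore gives a nodal curve $X$ with dual graph $\GG$. By \eqref{eq:glue}, the $F_v$ define a totally nondegenerate map $f\colon X\to\PP^r_\Omega$ of multidegree $\md$.

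\emph{The obstruction space.} The pullback of $T_{\PP^r}$ to $\PP^1_v$ is a quotient of $L_v^{r+1}$, and has no $H^1$. By the normalization sequence, it remains to prove the surjectivity of
\[
\Phi\colon\bigoplus_vH^0(L_v)^{r+1}\to\bigoplus_{e\in E}\Omega^{r+1}/\langle F_v(p_e)\rangle,\qquad(\sigma_v)\mapsto\big(\sigma_v(p_e)-\lambda_e\sigma_w(q_e)\big)_e.
\]
The formula makes sense for all vectors of rational functions that are regular at the nodes, and it annihilates $F_v/(z-\xi_i)$. Now
\[
\frac{U_i}{(z-\xi_i)^2}-\frac{F_v}{t(z-\xi_i)}\in H^0(L_v)^{r+1}.
\]
Hence $\Phi\big(U_i/(z-\xi_i)^2\big)$ lies in the image of $\Phi$. Consequently, so do the values of $\Phi$ on all of the following vectors:
\begin{enumerate}
\item[(a)] $tu/(z-\xi_i)$, for $i\in B$ and $u\in k^{r+1}$;
\item[(b)] the elements of $R_v(r,D^0)^{r+1}$;
\item[(c)] $u_i/(z-x_i)^2$, for $i\notin B$;
\item[(d)] $U_i(z-x_i)/(z-\xi_i)^2=U_i/(z-\xi_i)-tU_i/(z-\xi_i)^2$, for $i\in B$.
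\end{enumerate}
Note that at $p_i=x_i$ the vector (a) takes the value $u$, and (d) vanishes. So all these values of $\Phi$ lie in
\[
M=\bigoplus_{e\in E}O^{r+1}/O\cdot F_v(p_e).
\]
This is a lattice in the target of $\Phi$, since no $F_v(p_e)$ vanishes modulo $t$.

In $M/tM$, the vectors (a) span the summands indexed by $B$ and vanish in the others. The quotient by these summands is the target of $\Delta_{1,D^0}$. There, the vectors (b) give the image of $\Delta_{1,D^0}$, while (c) and (d) give the images of the $h_iu_i$. By Proposition~\ref{prop:linear}(2), the vectors (a)--(d) span $M/tM$. By Nakayama's lemma they generate $M$, and so $\Phi$ is surjective.
\end{proof}

\subsection{The existence theorem}\label{subsec:main}
We now return to arbitrary weights.

\begin{thm}\label{thm:existence}
Let $\GG$ be a connected weighted graph and $\md$ a multidegree. The following are equivalent:
\begin{enumerate}
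\item The multidegree $\md$ is $r$-effective.
\item Some curve with dual graph $\GG$ has an unobstructed, totally nondegenerate map to $\PP^r$ of multidegree $\md$.
\item The general curve with dual graph $\GG$ has such a map.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lma:necessary}, we only need to show that (1) implies (2). Replace each weight $g_v$ by $g_v$ loops and apply Proposition~\ref{prop:rational}. Then smooth the nodes that correspond to the new loops, keeping all other nodes. The map is unobstructed, so it extends to this deformation. On nearby fibers it remains unobstructed and totally nondegenerate.
\end{proof}

\begin{cor}\label{cor:trees}
Theorem~\ref{thm:main2} holds.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:existence} with Proposition~\ref{prop:trees}.
\end{proof}

Let $W^r_{\md}(X)$ denote the locus of line bundles of multidegree $\md$ with at least $r+1$ independent sections.

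\begin{cor}\label{cor:extension}
Let $X$ be general with its dual graph, and let $\md$ be $r$-effective of total degree $d$.
\begin{enumerate}
\item For every smoothing $\mathcal X$ of $X$ over $k[[t]]$, there is a line bundle on $\mathcal X$ that has multidegree $\md$ on $X$ and at least $r+1$ independent sections on the generic fiber. In particular, the generic fiber has a $g^r_d$ defined over $k((t))$.
\item If $\rho(X)\leq r$, then $W^r_{\md}(X)$ has an irreducible component of dimension $\rho(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $f$ be a map as in Theorem~\ref{thm:existence}, given by $W\subset H^0(X,L)$. The scheme of maps from $\mathcal X$ to $\PP^r$ is smooth over $k[[t]]$ at $f$, so $f$ extends by Hensel's lemma. This proves (1).

By \eqref{eq:chi}, the space of linear series on $X$ has dimension $\rho(X)$ at $(L,W)$. It contains the Grassmannian of $(r+1)$-dimensional subspaces of $H^0(X,L)$, which has dimension at least $r+1$ unless $W=H^0(X,L)$. So in (2) the series is complete, and near $L$ the space of linear series is identified with $W^r_{\md}(X)$.
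\end{proof}

\section{The cases $r=1$ and $r=2$}\label{sec:low}

In Subsection~\ref{subsec:dimension} we bound the dimension of the space of all totally nondegenerate maps for $r\leq2$. Subsection~\ref{subsec:examples} collects examples, which are valid in every rank.

\subsection{Dimension of the space of maps}\label{subsec:dimension}
We adapt the classical parameter counts for covers and plane curves. Let $\Gamma$ be a fixed smooth curve of genus $\pi$. A finite map to $\Gamma$ from a curve with dual graph $\GG$ is determined, up to finitely many choices, by the branch divisors of the normalized components and the images of the nodes. By the Riemann--Hurwitz formula, such maps of total degree $n$ depend on at most
\begin{equation}\label{eq:hurwitz}
h=\sum_v(2g_v-2)-n(2\pi-2)+|E|
\end{equation}
parameters. We also use that integral plane curves of degree $a$ and geometric genus $\pi$ depend on at most $3a+\pi-1$ parameters \cite{Zariski}.

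\begin{thm}\label{thm:low rank}
Let $r\leq2$, and let $X$ be a general curve with connected dual graph $\GG$. The scheme of totally nondegenerate maps $X\to\PP^r$ of multidegree $\md$ is non-empty if and only if $\md$ is $r$-effective. It then has pure dimension $\rho(X)+r(r+2)$.
\end{thm}

\begin{proof}
Let $\mathcal H$ be an irreducible component of the stack of pairs $(X,f)$, with $f$ totally nondegenerate of multidegree $\md$, that dominates $\fM_\GG$. We claim that
\begin{equation}\label{eq:bound}
\dim\mathcal H\leq\mu(\GG)+\rho(X)+r(r+2).
\end{equation}
For $r=1$ the right hand side equals \eqref{eq:hurwitz} with $\pi=0$, and the claim follows.

For $r=2$ the right hand side equals $\sum_v(3d_v+g_v-1)$. Let $(X,f)$ be general in $\mathcal H$, and let $Z$ be an irreducible component of $f(X)$. Denote its degree by $a\geq2$, its normalization by $\Gamma$, and the genus of $\Gamma$ by $\pi$. Let $\GG_Z$ be the graph whose vertices are the components of $X$ that map onto $Z$, and whose edges are the nodes whose two branches map to the same point of $\Gamma$. We get a curve $X_Z$ with dual graph $\GG_Z$ and a finite map $X_Z\to\Gamma$. Let $n$ be its degree, and $h$ the corresponding number \eqref{eq:hurwitz}.

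All nodes that belong to no $\GG_Z$ map to singular points of the reduced curve $f(X)$. So the curves $Z$ and the covers $X_Z\to\Gamma$ determine $(X,f)$ up to finitely many choices, and
\[
\dim\mathcal H\leq\sum_Z(3a+\pi-1+h).
\]
The stack of covers $X_Z\to\Gamma$, with $\Gamma$ varying, has dimension at most $3\pi-3+h$. Its map to $\fM_{\GG_Z}$ is representable, because the covers are surjective. This map is dominant, because $X$ is general. Thus $\mu(\GG_Z)\leq3\pi-3+h$. With sums taken over the vertices of $\GG_Z$, this gives
\[
h\leq2h-\mu(\GG_Z)+3(\pi-1)=\sum(g_v-1)-(4n-3)(\pi-1).
\]
Using $\pi\geq0$, $a\geq2$ and $na=\sum d_v$, we obtain
\[
3a+\pi-1+h\leq3a+4(n-1)+\sum(g_v-1)\leq\sum(3d_v+g_v-1).
\]
Summing over $Z$ proves \eqref{eq:bound}.

By \eqref{eq:bound} and the lower bound \eqref{eq:chi}, the scheme in the statement is empty or has pure dimension $\rho(X)+r(r+2)$. Since $\mathrm{PGL}_{r+1}$ acts freely on it, it is empty if $\rho(X)<0$. A connected subcurve of a general $X$ is general with its own dual graph, so the same applies to each of them. This shows that $r$-effectivity is necessary. It is sufficient by Theorem~\ref{thm:existence}.
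\end{proof}

\subsection{Examples and a question}\label{subsec:examples}
From now on $r\geq1$ is arbitrary. The first example shows why the components have to be glued simultaneously.

\begin{ex}\label{ex:complete}
Suppose all weights are zero and $d_v=r$ for all $v$. By Lemma~\ref{lma:count}, the general curve with dual graph $\GG$ has an unobstructed map onto a union of rational normal curves if and only if $e_\GG(S)\leq(r+2)(|S|-1)$ for all non-empty $S$. This holds for the complete graph on $2r+4$ vertices, with $\rho(X)=0$.

Here each component has $2r+3$ nodes. For $r\geq2$ their images are not general points, since a rational normal curve passes through only $r+3$ general points. Moreover, the restricted tangent bundle of a component, twisted down by its nodes, is $\cO(-r-2)^r$ and has non-zero $H^1$. So no component can be the last one in the usual inductive proof of unobstructedness, as in \cite[Section 2]{Larson1}.
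\end{ex}

\begin{ex}\label{ex:sharp}
Let $X$ consist of two smooth components meeting in $r+2$ points. Then $\GG_X$ has $r+2$ edge-disjoint spanning trees and no more. If both components are rational, the multidegree $(r,r)$ is $r$-effective with $\rho(X)=0$. Hence $r+2$ cannot be increased in Theorem~\ref{thm:main2}(2).

If the components have genus $1$ and $r$, then $g=2r+2$, and $\rho=0$ for $d=3r$. An $r$-effective multidegree needs degree at least $r+1$ on the first component and at least $2r$ on the second. Hence $r+3$ cannot be decreased in Theorem~\ref{thm:main2}(1).
\end{ex}

\begin{rmk}
Suppose $X$ is stable and $\md$ is $r$-effective, with $\rho(X)=0$ and $d\leq g-1$. A proper connected subcurve $Y$ has $g(Y)<g$, and so
\[
d_Y\geq\frac{r(g(Y)-1)+r(r+2)}{r+1}>d\,\frac{g(Y)-1}{g-1}\geq g(Y)-1+(d-g+1)\frac{\deg(\omega_X|_Y)}{2g-2}.
\]
Thus $\md$ is stable in the sense of \cite{Caporaso,Christ}, and the line bundles we construct are points of Caporaso's compactified Jacobian. Stability alone is not sufficient: for $r=1$, the multidegree $(1,2)$ on the second curve of Example~\ref{ex:sharp} is stable but not $1$-effective.
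\end{rmk}

For $r\geq3$, our arguments do not rule out components of the space of totally nondegenerate maps that consist entirely of obstructed maps.

\begin{Question}\label{q:dimension}
Does Theorem~\ref{thm:low rank} hold for all $r$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{Beauville} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem{Caporaso} L.~Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{7} (1994), 589--660.

\bibitem{Binary} L.~Caporaso, \emph{Brill--Noether theory of binary curves}, arXiv:0807.1484.

\bibitem{Christ} K.~Christ, \emph{On the rank of general linear series on stable curves}, arXiv preprint, May 2020.

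\bibitem{ChristMa} K.~Christ and Q.~Ma, \emph{Bounding the number of graph refinements for Brill--Noether existence}, arXiv:2304.07405.

\bibitem{Goemans} M.~Goemans, \emph{Minimum bounded degree spanning trees}, Proc. 47th IEEE Symposium on Foundations of Computer Science, 2006, 273--282.

\bibitem{He} X.~He, \emph{Brill--Noether generality of binary curves}, arXiv:1808.05018.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Larson1} E.~Larson, \emph{Constructing reducible Brill--Noether curves}, arXiv:1603.02301.

\bibitem{Larson2} E.~Larson, \emph{Constructing reducible Brill--Noether curves II}, arXiv:1711.02752.

\bibitem{Osserman} B.~Osserman, \emph{Dimension counts for limit linear series on curves not of compact type}, arXiv:1410.5450.

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

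\bibitem{Sernesi} E.~Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. \textbf{75} (1984), 25--57.

\bibitem{Whiteley} W.~Whiteley, \emph{The union of matroids and the rigidity of frameworks}, SIAM J. Discrete Math. \textbf{1} (1988), 237--255.

\bibitem{Zariski} O.~Zariski, \emph{Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes}, Amer. J. Math. \textbf{104} (1982), 209--226.

\end{thebibliography}

\end{document}
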